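\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\q{{\mathfrak{q}}}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}

\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\title[Projective dimensions via associated primes]
{Projective dimensions of hyperplane arrangements via associated primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
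We give a short proof of Abe's addition, deletion and restriction theorems
for projective dimensions of hyperplane arrangements, and of the surjectivity
theorems on which they rest. The cokernel of the Euler or Ziegler restriction
embeds in a module of controlled projective dimension, so it is enough to apply
the Auslander--Buchsbaum formula at one associated prime. No induction on the
rank, sheaf cohomology or Chern class is needed. For the Ziegler restriction,
Abe's hypothesis on projective dimensions is shown to be necessary as well.
His division theorem for projective dimensions follows from a split exact
sequence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup and background}

Fix a field $\K$, and let $\A$ be a finite set of linear hyperplanes
$L=\ker\alpha_L$ in $V=\K^\ell$. Write $S=\K[x_1,\ldots,x_\ell]$,
$\partial_i=\partial/\partial x_i$ and $Q(\A)=\prod_{L\in\A}\alpha_L$.
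A multiplicity $m:\A\to\mathbb{Z}_{>0}$ determines the
\textbf{logarithmic derivation module}
$$
D(\A,m):=\{\theta\in\Der S\mid \theta(\alpha_L)\in S\alpha_L^{m(L)}
\text{ for all }L\in\A\}.
$$
We omit $m$ when $m\equiv1$, and put $\pd\A:=\pd_SD(\A)$. If the module is
free, the (multi)arrangement is called \textbf{free}, and the degrees of a
homogeneous basis are its \textbf{exponents}. This is always the case for
$\ell\le2$, so we assume $\ell\ge3$.

Throughout, $H\in\A$ is fixed and $\alpha:=\alpha_H=x_1$. We put
$R:=S/\alpha S$ and denote reduction modulo $\alpha$ by a bar. Let
$\A':=\A\setminus\{H\}$ and $\A^H:=\{L\cap H\mid L\in\A'\}$. For $Y\in\A^H$,
let $m^H(Y)$ count the $L\in\A'$ with $L\cap H=Y$. Note that $\pd\A^H$ is
taken over $R$. With $\theta_E:=\sum x_i\partial_i$ and
$D_H(\A):=\{\theta\in D(\A)\mid\theta(\alpha)=0\}$, we have
$D(\A)=S\theta_E\oplus D_H(\A)$. Reduction modulo $\alpha$ gives the
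\textbf{Euler restriction} $\rho$ and the \textbf{Ziegler restriction} $\pi$,
which fit into exact sequences (\cite{OT}, \cite{Z})
\begin{gather}
0\to D(\A')\xrightarrow{\cdot\alpha}D(\A)\xrightarrow{\rho}D(\A^H),
\label{euler}\\
0\to D_H(\A)\xrightarrow{\cdot\alpha}D_H(\A)\xrightarrow{\pi}D(\A^H,m^H).
\label{ziegler}
\end{gather}

Terao's addition-deletion theorem \cite{T} relates the freeness of $\A'$, $\A$
and $\A^H$. In \cite{A}, Abe extended it to higher projective dimensions by
finding conditions under which $\rho$ and $\pi$ are onto. Our purpose is to
prove these results more simply.

\subsection{NMPD and the addition-deletion theorems}

The intersections of members of $\A$ are called \textbf{flats}. They form the
set $L(\A)$, and those contained in $H$ form $L(\A^H)$. The symbol $\codim$
always refers to $V$. We write $L_2(\A)$ for the flats with $\codim Y=2$, and
$L_2(\A^H)$ for the flats $X\subset H$ with $\codim X=3$. For $X\in L(\A^H)$,
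let $\A_X:=\{L\in\A\mid L\supset X\}$. The symbols $\A'_X$, $\A^H_X$, $\rho_X$
and $\pi_X$ denote the above objects for the pair $(\A_X,H)$.

\begin{define}[\cite{A}]
Let $\B$ be $\A$ or $\A'$. We call $\B$ \textbf{NMPD} (not of maximal
projective dimension) \textbf{along $H$} if
$$
\pd\B_X<\codim X-2\quad\text{for all }X\in L(\A^H)\text{ with }\codim X\ge4.
$$
We call $\rho$ \textbf{locally surjective in codimension three} if $\rho_X$ is
onto for all $X\in L_2(\A^H)$, and likewise for $\pi$.
\end{define}

For $\A'$, the condition in \cite[Definition 1.4]{A} is phrased with points of
$H$. We need it only at the generic points of flats, as above.

\begin{theorem}[\cite{A}, Theorems 1.5, 1.6 and 1.7]\label{adr}
Suppose that $\A'$ is NMPD along $H$ and that $\rho$ is locally surjective in
codimension three. Put $p:=\pd\A$, $p':=\pd\A'$ and $p'':=\pd\A^H$.
\begin{itemize}
\item[(1)] \textup{(Addition)}
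If $p''=p'$, then $p\le p'+1$.
If $p''>p'$, then $p=p''+1$.
If $p''<p'$, then $p=p'$.
\item[(2)] \textup{(Deletion)}
If $p''=p-1$, then $p'\le p$.
If $p''>p-1$, then $p'=p''$.
If $p''<p-1$, then $p'=p$.
\item[(3)] \textup{(Restriction)}
If $p<p'$, then $p''=p'$.
If $p=p'$, then $p''\le p'$.
If $p>p'$, then $p''=p-1$.
\end{itemize}
\end{theorem}

\subsection{Surjectivity of restriction maps}

The substance of Theorem \ref{adr} is the surjectivity of $\rho$. The full
surjectivity theorem also involves second Betti numbers. For $X\in L_2(\A^H)$,
the multiarrangement $(\A^H_X,m^H)$ has rank two, so it is free, with exponents
$(d_X,e_X,0,\ldots,0)$ say. Then
$$
b_2(\A)=\sum_{Y\in L_2(\A)}(|\A_Y|-1),\qquad
b_2(\A^H,m^H)=\sum_{X\in L_2(\A^H)}d_Xe_X.
$$
The second formula is \cite[Corollary 4.4]{ATW}, and both may be taken as
definitions here. The \textbf{$b_2$-equality} and the
\textbf{multi-$b_2$-equality} are, respectively,
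\begin{align*}
b_2(\A)&=b_2(\A^H)+|\A^H|(|\A|-|\A^H|),\\
b_2(\A)&=b_2(\A^H,m^H)+|\A|-1.
\end{align*}

\begin{theorem}\label{surj}\leavevmode
\begin{itemize}
\item[(1)] Suppose that $\A'$ is NMPD along $H$. Then $\rho$ is onto if and
only if it is locally surjective in codimension three.
\item[(2)] If $\A'$ is free, then $\rho$ is onto.
\item[(3)] The $b_2$-equality implies that $\rho$ is locally surjective in
codimension three, and hence onto when $\A'$ is NMPD along $H$.
\item[(4)] The map $\pi$ is onto if and only if $\A$ is NMPD along $H$ and the
multi-$b_2$-equality holds.
\item[(5)] Both $\rho$ and $\pi$ are onto if and only if $\A$ is NMPD along $H$
and the $b_2$-equality holds.
\end{itemize}
\end{theorem}

This contains Theorems 1.8, 1.9 and 1.13 of \cite{A}. Parts (4) and (5) are
stronger than their counterparts there, in which NMPD is a standing assumption
rather than part of the equivalence.

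\subsection{The method and earlier work}

In \cite{A}, surjectivity is proved by induction on $\ell$. The induction
hypothesis gives an exact sequence of sheaves on $\mathbf{P}^{\ell-1}$, the
logarithmic modules are recovered as global sections, and a vanishing theorem
for $H^1$ closes the induction. The later versions
\cite[Theorem 3.2]{AB} and \cite[Theorems 1.2 and 1.3]{AD} follow the same
plan. For the statements involving $b_2$, the proof in \cite{A} also uses the
freeness criterion of \cite{AY}, the division theorem of \cite{A2}, a structure
theorem for generators of $D(\A^H,m^H)$, and a computation of Chern classes.

We use instead the inclusion
$$
\coker\rho\ \subset\ \Der S/(D(\A')+\alpha\Der S),
$$
and its analogue for $\pi$. The module on the right has projective dimension at
most $\pd\A'+2$, and the same bound holds locally. This limits the heights of
the associated primes of $\coker\rho$, in all ranks at once
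(Proposition \ref{key}). Theorem \ref{adr} and Theorem \ref{surj} (1), (2)
follow immediately. Betti numbers enter only through two dimension counts in
rank three. One is Yoshinaga's formula \cite{Y}, of which we include a direct
proof valid over any field.

Testing exactness at an associated prime is a standard device, familiar from
the acyclicity lemma of Peskine and Szpiro \cite{PS}. For arrangements,
associated primes have been studied for Jacobian ideals in \cite{DSSWW} and for
residue ideals in \cite{AM}, and $\coker\rho$ is examined by other means in
\cite{AD} and \cite{AK}. The idea of splitting the $b_2$-equalities into rank
three contributions comes from \cite{AY} and \cite{A2}.

The paper is arranged as follows. Standard facts are gathered in \S2, and
Theorems \ref{adr} and \ref{surj} are proved in \S3. In \S4 we deduce the
division theorem for projective dimensions; the other applications in \cite{A}
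are not revisited. We end with a question in \S5.

\section{Preliminaries}

All modules are finitely generated. We need the following textbook facts. The
last two are instances of the Auslander--Buchsbaum formula
\cite[Theorem 1.3.3]{BH}.

\begin{lemma}\label{ca}\leavevmode
\begin{itemize}
\item[(1)] If $0\to M_1\to M_2\to M_3\to0$ is exact and $p_i:=\pd M_i$, then
$$
p_2\le\max\{p_1,p_3\},\quad p_1\le\max\{p_2,p_3-1\},\quad
p_3\le\max\{p_1+1,p_2\}.
$$
\item[(2)] For a graded $R$-module $N\ne0$ we have $\pd_SN=\pd_RN+1$. For a
torsion-free graded $S$-module $M$ we have $\pd_RM/\alpha M=\pd_SM$.
\item[(3)] If $\q$ is an associated prime of an $S$-module $M$, then
$\pd_{S_\q}M_\q=\hgt\q$.
\end{itemize}
\end{lemma}

The module $D(\B,m)$ is isomorphic to the kernel of the map of free modules
$(\theta,(f_L))\mapsto(\theta(\alpha_L)-f_L\alpha_L^{m(L)})$. If $\B$ has rank
$k$, the matrix of this map involves only $k$ suitable coordinates. So
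Hilbert's syzygy theorem gives
\begin{equation}\label{syz}
\pd D(\B,m)\le\max\{k-2,0\}.
\end{equation}
In particular, multiarrangements in $\K^2$ are free. By Saito's criterion
(\cite{OT}, \cite{Z}), their two exponents add up to $\sum_Lm(L)$. If
$m\equiv1$ and $\B\neq\emptyset$, there is a basis consisting of $\theta_E$ and
a derivation of degree $|\B|-1$.

\begin{lemma}\label{loc}\leavevmode
\begin{itemize}
\item[(1)] Let $\q\subset S$ be a prime containing $\alpha$, and let
$X=X(\q)\in L(\A^H)$ be the intersection of all $L\in\A$ with $\alpha_L\in\q$.
Then $\codim X\le\hgt\q$. After localizing at $\q$, the sequences \eqref{euler}
and \eqref{ziegler} for $\A$ coincide with those for $\A_X$.
\item[(2)] If $\rho$ is onto, then so is $\rho_X$ for every $X\in L(\A^H)$.
The same holds for $\pi$.
\item[(3)] If $\codim X\le2$, then $\rho_X$ and $\pi_X$ are onto.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof}.
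(1) The ideal of $X$ lies in $\q$. The polynomial $Q(\A)/Q(\A_X)$ lies outside
$\q$, and it multiplies each module for $\A_X$ into the corresponding submodule
for $\A$.

(2) Let $X=\{x_1=\cdots=x_k=0\}$ and $\q=(x_1,\ldots,x_k)$. The equations of
$\A_X$ involve only $x_1,\ldots,x_k$, so
\begin{equation}\label{ess}
\coker\rho_X=C\otimes_\K\K[x_{k+1},\ldots,x_\ell],
\end{equation}
where $C$ is the cokernel for $\A_X$ regarded as an arrangement in $V/X$. If
the graded module $C$ is nonzero, it maps onto $\K$. Then $\coker\rho_X$ maps
onto $S/\q$, and $(\coker\rho)_\q\ne0$ by (1). Both \eqref{ess} and this
argument apply to $\pi$ as well.

(3) The case $X=H$ is clear, so let $X=\{x_1=x_2=0\}$. The targets are
generated by $\partial_3,\ldots,\partial_\ell$ together with $x_2\partial_2$,
respectively $x_2^{m^H(X)}\partial_2$. Up to scalars, these last two lift to
$x_1\partial_1+x_2\partial_2$ and $Q(\A'_X)\partial_2$.\owari

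\section{Proofs}

Everything rests on the next statement, which needs no hypothesis on $\A$.

\begin{prop}\label{key}\leavevmode
\begin{itemize}
\item[(1)] If $\rho$ is not onto, then there is $X\in L(\A^H)$ such that
$\rho_X$ is not onto and $\pd\A'_X\ge\codim X-2$.
\item[(2)] If $\pi$ is not onto, then there is $X\in L(\A^H)$ such that
$\pi_X$ is not onto and $\pd\A_X\ge\codim X-2$.
\end{itemize}
\end{prop}

\noindent\textbf{Proof}.
(1) Put $F:=\Der S$, $M:=D(\A')$ and $W:=F/(M+\alpha F)$. Regard
$\Der R=\bigoplus_{i\ge2}R\partial_i$ as a submodule of $F/\alpha F$. If
$\theta\in M$ and $\bar\theta\in\Der R$, then $\theta(\alpha)\in\alpha S$, that
is, $\theta\in D(\A)$. So the map $D(\A^H)\to W$ has kernel $\im\rho$, and
$$
\coker\rho\subset W.
$$
Since $\alpha$ is prime to $Q(\A')$, we have $M\cap\alpha F=\alpha M$. Hence
\begin{equation}\label{four}
0\to\alpha M\to M\oplus\alpha F\to F\to W\to0
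\end{equation}
is exact. Take an associated prime $\q$ of $\coker\rho$. It contains $\alpha$
and is associated to $W$. Let $X:=X(\q)$. By Lemma \ref{loc} (1), $\rho_X$ is
not onto and $M_\q=D(\A'_X)_\q$. Now Lemma \ref{ca} and \eqref{four} give
$$
\codim X\le\hgt\q=\pd_{S_\q}W_\q\le\pd_{S_\q}M_\q+2\le\pd\A'_X+2.
$$

(2) Take $F:=\bigoplus_{i\ge2}S\partial_i$ and $M:=D_H(\A)=F\cap D(\A')$. Then
$W=\Der R/\im\pi$ contains $\coker\pi$, and again $M\cap\alpha F=\alpha M$.
Since $\pd_SD_H(\A_X)=\pd\A_X$, we conclude as in (1).\owari

\noindent\textbf{Proof of Theorem \ref{surj} (1) and (2)}.
The ``only if'' part of (1) is Lemma \ref{loc} (2). Suppose that $\rho$ is not
onto, and take $X$ from Proposition \ref{key} (1). Then $\codim X\ge3$ by Lemma
\ref{loc} (3), so $\A'_X$ is not free. Localizations of free arrangements are
free \cite[Theorem 4.37]{OT}, which proves (2). If $\rho$ is locally surjective
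in codimension three, then $\codim X\ge4$, so $\A'$ is not NMPD along $H$. This
proves (1).\owari

\noindent\textbf{Proof of Theorem \ref{adr}}.
By Theorem \ref{surj} (1), $\rho$ is onto. As $\pd_SD(\A^H)=p''+1$, Lemma
\ref{ca} (1) applied to \eqref{euler} reads
\begin{gather*}
\text{(a) }p\le\max\{p',p''+1\},\qquad
\text{(b) }p'\le\max\{p,p''\},\\
\text{(c) }p''\le\max\{p',p-1\}.
\end{gather*}
In the order stated, the claims of (1) follow from (a); (a) and (c); (a) and
(b). Those of (2) follow from (b); (b) and (c); (a) and (b). Those of (3)
follow from (b) and (c); (c); (a) and (c).\owari

We turn to the rest of Theorem \ref{surj}. The first assertion below is a form
of Terao's polynomial $B$ \cite{T}; compare the proof of
\cite[Theorem 5.10]{A}.

\begin{lemma}\label{nec}
If $\pi$ is onto, then $D(\A')/D(\A)\simeq R$, and both $\A$ and $\A'$ are NMPD
along $H$.
\end{lemma}

\noindent\textbf{Proof}.
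The map $D(\A')\to R$, $\theta\mapsto\overline{\theta(\alpha)}$, has kernel
$D(\A)$. Its image is $I:=\{g\in R\mid g\bar\theta_E\in\im\pi\}$. Indeed, for
$\theta\in D(\A')$, the element $\theta(\alpha)\theta_E-\alpha\theta$ of
$D_H(\A)$ restricts to $\overline{\theta(\alpha)}\,\bar\theta_E$. Conversely,
if $\pi(\eta)=\bar f\bar\theta_E$, then $f\theta_E-\eta=\alpha\theta$ for some
$\theta\in D(\A')$ by \eqref{euler}, and $\theta(\alpha)=f$. Since
$\im\pi=D(\A^H,m^H)$, the ideal $I$ is generated by
$\prod_{Y\in\A^H}\alpha_Y^{m^H(Y)-1}$. So $I\simeq R$.

Let $X\in L(\A^H)$ with $\codim X\ge4$. As $\pi_X$ is onto, we have
$D_H(\A_X)/\alpha D_H(\A_X)\simeq D(\A_X^H,m^H)$. The rank of $\A^H_X$ is
$\codim X-1$, so Lemma \ref{ca} (2) and \eqref{syz} give
$\pd\A_X\le\codim X-3$. The first assertion, applied to $\A_X$, then gives
$\pd\A'_X\le\max\{\pd\A_X,1\}\le\codim X-3$.\owari

It remains to interpret the two numerical equalities. We begin in rank three,
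where (1) below is Yoshinaga's formula \cite{Y}.

\begin{lemma}\label{three}
Let $\A$ have rank $\ell=3$. Put $n:=|\A'|$, $r:=|\A^H|$ and
$b:=\sum_{Y\in L_2(\A),\,Y\not\subset H}(|\A_Y|-1)$. Let $(d,e)$ be the
exponents of $(\A^H,m^H)$, and let $E:=D(\A^H)/(D(\A^H,m^H)+R\bar\theta_E)$.
Then
\begin{itemize}
\item[(1)] $\dim_\K\coker\pi=b-de$,
\item[(2)] $\dim_\K E=de-(r-1)(n-r+1)$, and $E=\coker\rho$ if $\pi$ is onto.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof}.
Both cokernels have finite length by Lemma \ref{loc} (1) and (3).

(1) Let $F:=S\partial_2\oplus S\partial_3$ and $T:=F/D_H(\A)$. We compute
$\dim T_t$ for $t\gg0$ in two ways, using the identity
\begin{equation}\label{count}
2\dim S_t-\dim S_{t-u}-\dim S_{t-v}=k(t+1)-\tbinom k2+uv
\qquad(k=u+v).
\end{equation}
First, $\alpha$ is a non-zero-divisor on $T$, and $T/\alpha T=\Der R/\im\pi$.
As $\dim R_{\le t}=\dim S_t$ and $d+e=n$, we get
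$$
\dim T_t=\dim(T/\alpha T)_{\le t}=\dim\coker\pi+n(t+1)-\tbinom n2+de.
$$

Second, for $\B\subset\A'$ let $N(\B)$ be the cokernel of
$$
\varphi_\B:F\to\bigoplus_{L\in\B}S/\alpha_LS,\qquad
\theta\mapsto(\theta(\alpha_L))_L.
$$
Then $T\simeq\im\varphi_{\A'}$, so $\dim T_t=n(t+1)-\dim N(\A')_t$. The
projection $N(\A')\to\bigoplus_{Y\in L_2(\A)}N(\A'_Y)$ is an isomorphism at
every prime $\q\ne(x_1,x_2,x_3)$. Indeed, only the $L\in\A'$ with
$\alpha_L\in\q$ contribute at $\q$, and $N(\B)=0$ for $|\B|\le1$. If there are
two or more such $L$, they form one set $\A'_Y$, which shares at most one
hyperplane with any other. So the projection is bijective in large degrees.

Let $k:=|\A'_Y|$. If $Y\subset H$, choose coordinates with $Y=\{x_1=x_2=0\}$.
Then $\ker\varphi_{\A'_Y}$ has the basis $\partial_3$, $Q(\A'_Y)\partial_2$, of
degrees $(0,k)$. Otherwise choose them with $Y=\{x_2=x_3=0\}$. The kernel is
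then extended from the module of $k$ lines in $\K^2$, and has a basis of
degrees $(1,k-1)$. By \eqref{count}, $\dim N(\A'_Y)_t$ is $\binom k2$ in the
first case and $\binom k2-(k-1)$ in the second. Each pair of hyperplanes of
$\A'$ meets in exactly one $Y$, so $\dim N(\A')_t=\binom n2-b$. Comparing the
two values of $\dim T_t$ proves (1).

(2) Since $\im\rho=\im\pi+R\bar\theta_E$, the module $E$ is a quotient of
$\coker\rho$, and equals it if $\pi$ is onto. The module
$D(\A^H)/R\bar\theta_E$ is free on one generator of degree $r-1$. So
$E\simeq R/(f,g)$, where the forms $f$ and $g$, of degrees $d-r+1$ and $e-r+1$,
come from a basis of $D(\A^H,m^H)$. As $E$ has finite length, either one of
them is a nonzero constant, or they form a regular sequence. In both cases
$\dim E=(d-r+1)(e-r+1)=de-(r-1)(n-r+1)$.\owari

\begin{prop}\label{b2}
The multi-$b_2$-equality holds if and only if $\pi$ is locally surjective in
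codimension three. The $b_2$-equality holds if and only if both $\pi$ and
$\rho$ are.
\end{prop}

\noindent\textbf{Proof}.
Put $n:=|\A'|$ and $r:=|\A^H|$. For $X\in L_2(\A^H)$, let $n_X,r_X,b_X,E_X$ be
the data of Lemma \ref{three} for $\A_X$ regarded in $V/X$, and let $C_X$ be
the cokernel of its Ziegler restriction. Summing over these $X$, we have
\begin{gather*}
\sum b_X=b_2(\A)-n,\qquad\sum(r_X-1)=b_2(\A^H),\\
\sum(r_X-1)(n_X-r_X)=(r-1)(n-r).
\end{gather*}
For the first identity, the flats $Y\in L_2(\A)$ inside $H$ contribute $n$ to
$b_2(\A)$, and every other $Y$ contains exactly one $X$, namely $Y\cap H$. The
second is the definition. In the third, both sides are the sum of $m^H(Y)-1$
over the ordered pairs $(Y,Y')$ of distinct members of $\A^H$. Since
$n+(r-1)(n-r)=r(n+1-r)$, Lemma \ref{three} yields
\begin{align*}
b_2(\A)-b_2(\A^H,m^H)-n&=\sum\dim C_X,\\
b_2(\A)-b_2(\A^H)-r(n+1-r)&=\sum(\dim C_X+\dim E_X).
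\end{align*}
By \eqref{ess}, $\pi_X$ is onto if and only if $C_X=0$. In that case $\rho_X$
is onto if and only if $E_X=0$.\owari

\noindent\textbf{Proof of Theorem \ref{surj} (3), (4) and (5)}.
Part (3) follows from Proposition \ref{b2} and part (1). The ``only if'' parts
of (4) and (5) follow from Lemma \ref{nec}, Lemma \ref{loc} (2) and Proposition
\ref{b2}.

Conversely, let $\A$ be NMPD along $H$. Under either equality, $\pi_X$ is onto
whenever $\codim X\le3$, by Proposition \ref{b2} and Lemma \ref{loc} (3). So no
flat satisfies the conclusion of Proposition \ref{key} (2), and $\pi$ is onto.
Lemma \ref{nec} now shows that $\A'$ is NMPD along $H$. Under the
$b_2$-equality, $\rho$ is therefore onto by (3).\owari

\section{Applications and examples}

\subsection{Division theorem for projective dimensions}

The first assertion below is \cite[Theorem 5.4]{A}. The second also follows
from \cite[Theorem 5.10]{A}.

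\begin{theorem}\label{div}
If $\A$ is NMPD along $H$ and the $b_2$-equality holds, then
$$
\pd\A\le\pd\A'=\pd\A^H<\ell-2.
$$
Moreover $\pd\A=\pd\A'$ unless $\pd\A=0$ and $\pd\A'=1$.
\end{theorem}

\noindent\textbf{Proof}.
Both $\rho$ and $\pi$ are onto by Theorem \ref{surj} (5). Consider the exact
sequence of $R$-modules
$$
0\to D(\A)/\alpha D(\A')\to D(\A')/\alpha D(\A')\to D(\A')/D(\A)\to0.
$$
The left term is $D(\A^H)$ by \eqref{euler}, and the right term is $R$ by Lemma
\ref{nec}. Hence
$$
D(\A')/\alpha D(\A')\simeq D(\A^H)\oplus R.
$$
Lemma \ref{ca} (2) and \eqref{syz} give $\pd\A'=\pd\A^H\le\ell-3$. Finally,
Lemma \ref{ca} (1) applied to $0\to D(\A)\to D(\A')\to R\to0$ gives
$\pd\A\le\pd\A'\le\max\{\pd\A,1\}$.\owari

\subsection{The $b_2$-equality and NMPD}

Theorems 1.5 and 1.7 of \cite{A} end with a comment that the $b_2$-equality
supplies their assumptions, and the former also points to the division theorem.
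For local surjectivity this is Theorem \ref{surj} (3). The comment cannot be
read as removing the NMPD hypotheses, as the following shows.

\begin{example}
Let $\A$ consist of $n+1\ge5$ generic hyperplanes in $\mathbb{C}^4$. Then
$\pd\A=2$ by \cite[Corollary 4.4.3]{RT}. The $b_2$-equality holds, since it
reads $\binom{n+1}2=\binom n2+n$. For $n\ge5$ we also have $\pd\A'=2$, so $\A'$
is not NMPD along $H$. For $n=4$ the arrangement $\A'$ is free and
$\pd\A>\pd\A'$. So in Theorem \ref{div}, NMPD for $\A$ cannot be replaced by
NMPD for $\A'$.
\end{example}

\section{A further problem}

Theorem \ref{surj} (4) characterizes the surjectivity of $\pi$ for every
arrangement. For $\rho$ alone, Proposition \ref{key} only restricts where an
obstruction can lie.

\begin{problem}
Among the flats $X\in L(\A^H)$ with $\pd\A'_X=\codim X-2$, which ones define
associated primes of $\coker\rho$?
\end{problem}

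By an example of Abe and DiPasquale \cite[Example 6.2]{A}, the answer is not
determined by $L(\A)$, even in rank three.

\end{document}
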